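\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\epsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\hb}{\hat\beta}
\newcommand{\hl}{\hat\lambda}
\newcommand{\CV}{\mathrm{CV}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\ns}[1]{\lVert#1\rVert_\Sigma}
\newcommand{\ip}[1]{\langle#1\rangle}

\begin{document}

\title{Cross-validated Lasso for high dimensional prediction\\ and variable selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a linear model $Y=X\beta+\e$ with $n$ observations and $p\ge n$ variables, the penalty of the Lasso is usually chosen by $K$-fold cross-validation, and the Lasso is then refitted on all the data. We prove that this choice is asymptotically as good as the best penalty in hindsight. The noise is $N(0,\sigma^2I_n)$ and the rows of $X$ are subgaussian. Their covariance and the vector $\beta$ are arbitrary, so neither sparsity nor a restricted eigenvalue condition is assumed. The ratio of the prediction loss to the smallest loss $L_*$ on the grid of penalties tends to one when $K\gg\log^2p$ and $\log^5p/n\ll L_*/\sigma^2\ll1/\log^2p$. Very small folds, including leave-one-out, are covered when the model size is capped. For each fixed $K\ge2$, under sparse eigenvalue conditions, we show that the cross-validated Lasso attains the minimax rate $\sigma^2s\log(ep/s)/n$. This removes the extra logarithm from the bound of Chetverikov, Liao and Chernozhukov in the present model. Thresholding this estimator gives the sparse oracle inequalities of Zhou, with no knowledge of $\sigma$ or of any constant of the design.
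\end{abstract}

\section{Introduction}
Many data sets record more variables than observations, and the Lasso \cite{Tib96} is the usual first tool for them. We work with the linear model
\begin{equation}\label{eq:model}
Y=X\beta+\e .
\end{equation}
Here $X$ is $n\times p$ with $3\le n\le p$, the vector $\beta\in\R^p$ is arbitrary, and $\e\sim N(0,\sigma^2I_n)$ is independent of $X$, with $\sigma>0$. The rows $x_1,\dots,x_n$ of $X$ are independent copies of a centered vector $x$ with covariance $\Sigma$. We write $\ns v^2=v^T\Sigma v$ and assume that, for some $\kappa$,
\begin{equation}\label{eq:subg}
\E\exp\ip{x,v}\le\exp(\kappa^2\ns v^2/2)\qquad\text{for all }v\in\R^p .
\end{equation}
A Gaussian row satisfies this with $\kappa=1$, whatever $\Sigma$ is. The Lasso with penalty $\lambda>0$ is
\begin{equation}\label{eq:lasso}
\hb(\lambda)\in\arg\min_{b\in\R^p}\ \frac1{2n}\nm{Y-Xb}^2+\lambda\nm b_1 .
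\end{equation}

The theory of \eqref{eq:lasso} mostly concerns penalties above the noise level, on designs that satisfy a restricted eigenvalue condition \cite{BRT09,BLT18}. In this setting Zhou \cite{Zhou23} shows that thresholding the Lasso and refitting by least squares gives a small model with nearly ideal loss. Her theorem needs $\lambda\ge2\sigma\sqrt{2\log p/n}$ and a threshold that depends on $\sigma$ and on restricted eigenvalues. Her simulations favor a penalty several times smaller, and she recommends choosing it by cross-validation. This is also the standard choice in software \cite{FHT10}.

Two things keep the usual theory from applying to that choice. First, cross-validation measures the loss of fits on smaller samples, whereas the reported estimator is a new fit on the whole sample. Second, the selected penalty is often below the noise level, where the error need not lie in the cone that the restricted eigenvalue condition controls. We ask whether the estimator that is used in practice is as good as an optimally tuned Lasso.

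\noindent{\bf Contributions.}
Fix a deterministic grid $\Lambda\subset(0,\infty)$ with $|\Lambda|\le p$, and a partition of $[n]=\{1,\dots,n\}$ into $K\ge2$ folds of size $n/K$. For $B\subsetneq[n]$, let $\hb^B(\lambda)$ be the Lasso computed without the rows in $B$, with $n-|B|$ in place of $n$ in \eqref{eq:lasso}. The procedure is the following.
\begin{itemize}
\item[Step 1] For each $\lambda\in\Lambda$, compute the score
\[
\CV(\lambda)=\frac1n\sum_{\text{folds }F}\nm{Y_F-X_F\hb^F(\lambda)}^2 .
\]
\item[Step 2] Let $\hl$ minimize the score over a set of candidates $\hat\Lambda\subseteq\Lambda$, and report $\hb(\hl)$. Unless we say otherwise, $\hat\Lambda=\Lambda$.
\item[Step 3] If a small model is wanted, put $\hat\sigma^2=\CV(\hl)$ and $t_0=\theta\hat\sigma\sqrt{2\log p/n}$, with any $\theta\ge1$. Let $I=\{j:|\hb_j(\hl)|\ge t_0\}$, and let $\tilde\beta$ be the least squares estimator supported on $I$.
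\end{itemize}
We prove three results. Theorem~\ref{thm:main} shows that, with enough folds, Step 2 matches the best candidate with leading constant one, for every $\Sigma$ and every $\beta$. Theorem~\ref{thm:fixed} shows that with any fixed number of folds, such as five or ten, Step 2 attains the minimax rate under sparse eigenvalue conditions. Theorem~\ref{thm:thresh} shows that Step 3 then satisfies sparse oracle inequalities.

\noindent{\bf Notation and definitions.}
We write $\nm\cdot$ for the Euclidean norm and $w=\log p$. For a set $A$ of observations, $X_A$, $Y_A$ and $\e_A$ consist of the rows in $A$. For a set $S$ of variables, $\beta_S$ agrees with $\beta$ on $S$ and vanishes elsewhere. A vector is $s$-sparse if it has at most $s$ nonzero entries. We put
\[
h^B=\hb^B-\beta,\qquad L^B=\ns{h^B}^2,\qquad k^B=1+|\supp\hb^B| .
\]
We omit the superscript when $B=\emptyset$, and omit $\lambda$ when it is clear.

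Every Lasso problem has a solution whose active columns are linearly independent \cite{Tib13}. We always take such a solution, chosen by a fixed measurable rule from the data of that problem. The constants $c$, $C$ and those hidden in $\lesssim$ depend only on $\kappa$. In Theorems~\ref{thm:fixed} and~\ref{thm:thresh} and Lemma~\ref{lem:good}, and in their proofs, they may also depend on $K$ and on the number $\gamma$ in \eqref{eq:sparse-eig}.

\subsection{Oracle inequalities for a tuned Lasso}
The loss $L(\lambda)=\ns{\hb(\lambda)-\beta}^2$ is the excess prediction error on a new observation. An oracle that knows $\beta$ and $\Sigma$, and sees the data, would choose the candidate with loss
\[
L_*=\min_{\lambda\in\hat\Lambda}L(\lambda).
\]
Following Li \cite{Li87}, we call a tuning rule \emph{asymptotically optimal} if $L(\hl)/L_*\to1$ in probability. This is more than a bound on the rate. It says that the rule adapts to the particular $\beta$ and $\Sigma$, and that every bound on the loss of the Lasso at a well chosen candidate also holds for the tuned estimator.

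For variable selection we use the criterion of \cite{CT07,Zhou23}. Let $s_0$ be the smallest positive integer with
\begin{equation}\label{eq:s0}
\sum_{j=1}^p\min(\beta_j^2,\lambda_0^2\sigma^2)\le s_0\lambda_0^2\sigma^2,\qquad\lambda_0=\sqrt{2\log p/n}.
\end{equation}
Let $T_0$ hold the positions of the $s_0$ largest $|\beta_j|$. Then $|\beta_j|<\lambda_0\sigma$ outside $T_0$, and hence
\begin{equation}\label{eq:tail}
\nm{\beta_{T_0^c}}^2\le s_0\lambda_0^2\sigma^2 .
\end{equation}
An estimator satisfies \emph{sparse oracle inequalities} if it has $O(s_0)$ nonzero entries and squared $\ell_2$ loss $O(s_0\lambda_0^2\sigma^2)$.

\noindent{\bf Organization of the paper.}
Section~\ref{sec:main} states the results and compares them with earlier work. Section~\ref{sec:sketch} explains the argument and states the lemmas. Section~\ref{sec:proofs} proves the theorems and then the lemmas. Section~\ref{sec:conclusion} concludes.

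\section{The cross-validated Lasso estimator}\label{sec:main}
Our main result places no condition on $\Sigma$, on $\beta$, or on the location of the grid.

\begin{theorem}[Cross-validation matches the best penalty]\label{thm:main}
There are $c_*,C_*,C>0$, depending only on $\kappa$, with the following property. Suppose that $n\ge C_*\log^7p$ and $K\ge C_*\log^2p$, and that one of the following holds:
\begin{enumerate}
\item[(a)] $\hat\Lambda=\Lambda$, and each fold has at least $C_*\log^3p$ observations;
\item[(b)] $\hat\Lambda=\{\lambda\in\Lambda:|\supp\hb(\lambda)|\le q\}$ for an integer $q\le c_*n/\log^3p$. Here $K=n$ is allowed.
\end{enumerate}
Then, with probability at least $1-1/p$, if $L_*\le c_*\sigma^2/\log^2p$ we have
\begin{equation}\label{eq:main}
\sqrt{L(\hl)}\le\Big(1+\frac{C\log p}{\sqrt K}+\frac{C\log p}{n^{1/4}}\Big)\sqrt{L_*}+C\sigma\sqrt{\frac{\log^5p}{n}} .
\end{equation}
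In case (b), on the same event, $\hat\Lambda$ contains every $\lambda\in\Lambda$ with $C(1+nL(\lambda)/\sigma^2)\log p\le q$.
\end{theorem}

Consider a sequence of problems with bounded $\kappa$ that satisfy (a) or (b). Suppose that $K/\log^2p\to\infty$ and that, in probability,
\[
\frac{\log^5p}{n}\ll\frac{L_*}{\sigma^2}\ll\frac1{\log^2p}.
\]
Then \eqref{eq:main} gives $L(\hl)/L_*\to1$ in probability, so cross-validation is asymptotically optimal. The range includes every polynomial rate $L_*\asymp\sigma^2n^{-\alpha}$ with $0<\alpha<1$, provided that $\log p=n^{o(1)}$.

The next theorem treats a fixed number of folds. It assumes that, for some $\gamma\ge1$ and some integer $m\le n/\log p$,
\begin{equation}\label{eq:sparse-eig}
\gamma^{-1}\nm v^2\le\ns v^2\le\gamma\nm v^2\qquad\text{for all $m$-sparse }v .
\end{equation}

\begin{theorem}[Oracle inequalities for any fixed number of folds]\label{thm:fixed}
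Fix $K\ge2$ and assume \eqref{eq:sparse-eig}. Suppose that $\Lambda$ meets $[t,2t]$ for every $t\in[\sigma/\sqrt n,\sigma]$. With probability at least $1-1/p$, the following holds for every $s\in[p]$ and every $s$-sparse $b_*$. If
\begin{equation}\label{eq:R}
R:=\ns{\beta-b_*}^2+\frac{\sigma^2s\log(ep/s)}{n}\le\frac{c\,\sigma^2m}{n\log p},
\end{equation}
then
\[
L(\hl)\le CR,\qquad\nm{\hb(\hl)-b_*}^2\le CR,\qquad|\supp\hb(\hl)|\le C\,\frac{nR}{\sigma^2}\log p .
\]
\end{theorem}

Any long enough geometric grid of ratio at most $2$ meets the condition on $\Lambda$. When $\beta$ is $s$-sparse we may take $b_*=\beta$. Both losses are then $O(\sigma^2s\log(ep/s)/n)$, which is the minimax rate \cite{RWY11}. If $\Sigma$ is well conditioned, \eqref{eq:R} holds once $n\ge Cs\log^3p$.

\subsection{The refitting and thresholding rules}
Theorem~\ref{thm:fixed} rests on the following comparison of the refitted Lasso with the fits on the folds. It holds for every penalty and involves no model.

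\begin{lemma}[A deterministic result]\label{lem:refit}
Fix $X$, $Y$ and $\lambda>0$. For each $j$, let $\bar b_j$ be the point of the interval $[\min_F\hb^F_j,\max_F\hb^F_j]$ nearest to zero, where $F$ runs over the folds. Then $\supp\bar b\subseteq\supp\hb^F$ for each $F$, and
\begin{align}
\frac1n\nm{X(\hb-\bar b)}^2&\le\frac1K\sum_F\frac1{|F^c|}\nm{X_{F^c}(\hb^F-\bar b)}^2,\label{eq:refit1}\\
\nm{\bar b-b}^2&\le\sum_F\nm{\hb^F-b}^2\qquad\text{for every }b\in\R^p.\label{eq:refit2}
\end{align}
\end{lemma}

Both theorems also need control of the model size at small penalties. The next lemma is an exponential form of the formula for the degrees of freedom of the Lasso \cite{ZHT07,TT12}.

\begin{lemma}[The size of the Lasso model]\label{lem:size}
Fix $Z\in\R^{a\times p}$, vectors $y_0,\phi_0\in\R^a$, and $\mu>0$. Let $\xi\sim N(0,\sigma^2I_a)$, let $b$ minimize $\frac12\nm{y_0+\xi-Zb}^2+\mu\nm b_1$, and put $\phi=Zb-\phi_0$. Then
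\[
\E\Big[2^{|\supp b|}\exp\Big(-\frac{2\ip{\xi,\phi}+\nm\phi^2}{2\sigma^2}\Big)\Big]\le1 .
\]
\end{lemma}

Once the initial estimator has the right rate, the thresholding argument of \cite{Zhou23} applies to it.

\begin{theorem}[Ideal model selection without tuning]\label{thm:thresh}
Under the assumptions of Theorem~\ref{thm:fixed}, suppose that $\beta$ is $m$-sparse and that $s_0\log^2p\le cm$. With probability at least $1-1/p$, for every $\theta\ge1$, Step 3 gives
\[
|I\setminus T_0|\le Cs_0/\theta^2\qquad\text{and}\qquad\nm{\tilde\beta-\beta}^2\le C\theta^2s_0\lambda_0^2\sigma^2 .
\]
\end{theorem}

In particular, the choice $\theta=1$ gives sparse oracle inequalities, and it uses no unknown quantity. There is no lower bound on the nonzero $|\beta_j|$.

\subsection{Discussions}
Theorem~\ref{thm:main} compares cross-validation with the Lasso path itself. Up to the last term in \eqref{eq:main}, it therefore transfers the fast rates of \cite{BRT09,BLT18} and the rates for correlated designs of \cite{DHL17}, without our knowing which of them applies. For an ill-conditioned $\Sigma$, the whole path may be far from the minimax rate; see \cite{KKMR23,BDT24}. The theorem makes no claim about that gap.

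The results have several limits. Theorem~\ref{thm:main} does not reach the regime where the best loss is comparable to $\sigma^2$. For folds smaller than $C_*\log^3p$ we need the cap in (b), which excludes nearly interpolating fits. The constants in Theorem~\ref{thm:fixed} grow with $K$. The grid is deterministic, and Lemma~\ref{lem:size} uses the Gaussian law of the noise. Finally, Theorem~\ref{thm:thresh} is for a random design and needs sparse eigenvalues of order $s_0\log^2p$. It complements the fixed design theorem of \cite{Zhou23} and does not contain it.

\subsection{Background and related work}
Cross-validation goes back to Stone \cite{Sto74} and others. Li \cite{Li87} proved its asymptotic optimality for linear estimators. For general estimators, the oracle inequalities of \cite{VDL06} concern the fits on the training samples. Lecu\'e and Mitchell \cite{LM12} treat the refitted estimator under a stability assumption. For the Lasso, risk consistency and slow rates were obtained for several versions of cross-validation in \cite{HM14,HM17,CJ15}.

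The closest work is that of Chetverikov, Liao and Chernozhukov \cite{CLC21}. For fixed $K$, an $s$-sparse $\beta$, Gaussian noise and eigenvalue conditions, they bound the squared prediction error by a multiple of
\[
\frac{s\log p}{n}\cdot\log(pn).
\]
To our knowledge this is the best previous bound in the sparse regime. Theorem~\ref{thm:fixed} removes the second factor and replaces $\log p$ by $\log(ep/s)$. They allow more general designs and noise than we do. The idea of bounding the model size by the error of the fit, through the degrees of freedom, is theirs. Lemma~\ref{lem:size} makes such a bound hold with high probability, and we use it with no condition on $\Sigma$ or $\beta$. Its proof is a Gaussian change of variables, as in Ramer's formula \cite{Ram74}. Variance bounds for the model size appear in \cite{BZ21}.

When $n$ is proportional to $p$, Miolane and Montanari \cite{MM21} show that cross-validation with many folds is nearly optimal for an i.i.d.\ Gaussian design. See \cite{RM20} for leave-one-out in that regime, and \cite{HW26} for thresholded Lasso selection. There the loss is of constant order, and an additive error $o(1)$ is enough. In Theorem~\ref{thm:main} the loss tends to zero, so the score has to be accurate on the scale of the loss. We know of no earlier proof of asymptotic optimality in this regime.

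Two further tools come from the literature. Replacing a deleted response by its prediction is the device of Craven and Wahba \cite{CW79}. The dyadic decomposition in Lemma~\ref{lem:score} follows the analysis of stable algorithms in \cite{FV19,BKZ20}. Those papers assume uniform stability, which the Lasso does not have.

\section{Proof sketch for the main results}\label{sec:sketch}
The main idea is to use the sparsity of the \emph{fits} in place of any assumption on $\beta$ or $\Sigma$. For $S\subseteq[p]$, let $V_S$ be the span of $\beta$ and the coordinate vectors in $S$, and put
\[
k(v)=1+\min\{|S|:v\in V_S\}.
\]
Then $k(h^B)\le k^B$, however dense $\beta$ is. On subspaces $V_S$ of small dimension, the empirical norm is equivalent to $\ns\cdot$, however badly conditioned $\Sigma$ is.

\subsection{The good event}
Form a binary tree with root $[n]$ and with the folds as leaves, by splitting each set of folds as evenly as possible. A child has at least a third of the size of its parent, and the depth is $O(w)$. Let $\cB$ be the set of nodes of size at most $n/2$. It contains every fold.

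For $B\in\cB$, $\lambda\in\Lambda$ and $d\in\R^B$, extended by zeros to $\R^n$, let
\begin{equation}\label{eq:shift}
b(d)\in\arg\min_b\ \tfrac12\nm{Y+d-Xb}^2+(n-|B|)\lambda\nm b_1,\qquad f(d)=X(b(d)-\beta).
\end{equation}
Fix a number $M>0$, to be chosen below. Let $\cN_B$ be a fixed $(M/4)$-net of the sphere of radius $M$ in $\R^B$, with $|\cN_B|\le9^{|B|}$.

\begin{lemma}\label{lem:event}
With probability at least $1-1/p$, the following hold for all $\lambda\in\Lambda$, $B\in\cB$ and $A\in\{[n],B,B^c\}$. The constants do not depend on $M$.
\begin{enumerate}
\item[(E1)] For all $v$,
\[
\big|\nm{X_Av}^2-|A|\ns v^2\big|\lesssim\big(\sqrt{|A|k(v)w}+k(v)w\big)\ns v^2 .
\]
\item[(E2)] For all $S$ and $v\in V_S$,
\[
|\ip{\e_A,X_Av}|\lesssim\sigma\big(w+|S|+\log\tbinom p{|S|}\big)^{1/2}\nm{X_Av}.
\]
In particular $|\ip{\e_A,X_Av}|\lesssim\sigma\sqrt{k(v)w}\,\nm{X_Av}$. Also $\big|\nm{\e_A}^2-\sigma^2|A|\big|\lesssim\sigma^2(\sqrt{|A|w}+w)$.
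\item[(E3)] Let $v=h^B$, or $v=h^B-h^{B'}$ with $B\subset B'\in\cB$. Then
\[
\big|\nm{X_Bv}^2-|B|\ns v^2\big|\lesssim(\sqrt{|B|w}+w)\ns v^2,\qquad|\ip{\e_B,X_Bv}|\lesssim\sigma\sqrt w\,\nm{X_Bv}.
\]
\item[(E4)] $k^B\lesssim w(1+\nm{X_{B^c}h^B}^2/\sigma^2)$. This also holds for $B=\emptyset$.
\item[(E5)] For all $d\in\cN_B$, $1+|\supp b(d)|\lesssim|B|+w+w\nm{f(d)}^2/\sigma^2$.
\end{enumerate}
\end{lemma}

All later arguments are deterministic on this event. We record three consequences.

First, by (E1) there is $c_0\in(0,1)$ such that, whenever $k(v)w\le c_0n$,
\begin{equation}\label{eq:thin}
\tfrac14n\ns v^2\le\nm{X_Av}^2\le2n\ns v^2\qquad\text{for $A=[n]$ and for $A=B^c$, $B\in\cB$.}
\end{equation}
We call such a vector $v$ \emph{thin}.

Second, for all $v$ and all $A$ as in Lemma~\ref{lem:event},
\begin{equation}\label{eq:mult}
|\ip{\e_A,X_Av}|\lesssim\sigma\sqrt{(|A|+w)\,k(v)w}\ \ns v .
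\end{equation}
If $|A|\ge k(v)w$, this follows from (E2) and (E1). Otherwise, bound the left side by $\nm{\e_A}\nm{X_Av}$ and use the same two estimates.

Third, we have the identity
\begin{equation}\label{eq:expand}
\CV(\lambda)-\frac{\nm\e^2}n=\frac1n\sum_F\big(\nm{X_Fh^F}^2-2\ip{\e_F,X_Fh^F}\big).
\end{equation}
So if $n/K\ge Cw$, then (E3) gives, for every $\lambda\in\Lambda$,
\begin{equation}\label{eq:holdout}
\frac1{4K}\sum_FL^F-\frac{C\sigma^2Kw}n\le\CV(\lambda)-\frac{\nm\e^2}n\le\frac3K\sum_FL^F+\frac{C\sigma^2Kw}n .
\end{equation}

The next lemma says that a fit with small loss must have a small model.

\begin{lemma}\label{lem:small}
There is $c_3>0$ with the following property. If $w^2\le c_3n$, $B\in\cB\cup\{\emptyset\}$ and $L^B\le c_3\sigma^2/w^2$, then $k^B\lesssim w(1+nL^B/\sigma^2)$ and $h^B$ is thin.
\end{lemma}

\subsection{Proof sketch of Theorem~\ref{thm:main}}
We put
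\[
M^2=c_1\sigma^2n/w^2,\qquad n_0=c_2n/w^2 .
\]
The constant $c_1$ is chosen small, then $c_2\le c_1$ is chosen small in terms of $c_1$, and finally $c_*$ is chosen small and $C_*$ large. No other constant depends on $c_*$ or $C_*$. In the proofs of Lemmas~\ref{lem:delete} and~\ref{lem:stable}, the unnamed constants do not depend on $c_1$ or $c_2$ either.

Call a node $B$ \emph{small} if $|B|\le n_0$. Since $K\ge C_*w^2$, every fold is small. Call a penalty $\lambda\in\Lambda$ \emph{regular} if $\nm{Xh(\lambda)}\le M$. The next three lemmas assume the bounds on $n$ and $K$ in Theorem~\ref{thm:main}.

The first step shows that deleting a small block of observations cannot make a regular fit dense. This needs an argument, since the objective is not strongly convex.

\begin{lemma}\label{lem:delete}
If $\lambda$ is regular and $B$ is small, then $\nm{Xh^B}\le3M$. Moreover $h$, $h^B$ and $h-h^B$ are thin.
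\end{lemma}

On thin vectors the objective has curvature in the norm $\ns\cdot$. This gives a stability bound relative to the loss.

\begin{lemma}\label{lem:stable}
If $\lambda$ is regular and $B$ is small, then, with $\rho^2=L(\lambda)+\sigma^2/n$,
\[
\ns{h-h^B}\lesssim w\sqrt{\frac{|B|+w}n}\ \rho\qquad\text{and}\qquad L^B\lesssim\rho^2 .
\]
\end{lemma}

The error in \eqref{eq:holdout} grows with $K$, and it is useless for leave-one-out. Applying Lemma~\ref{lem:stable} at every level of the tree removes this dependence. Put
\[
\eta=\frac w{\sqrt K}+\frac w{n^{1/4}},\qquad\tau=\frac{\sigma w^{5/2}}{\sqrt n}.
\]

\begin{lemma}\label{lem:score}
If $\lambda$ is regular, then
\[
\Big|\CV(\lambda)-\frac{\nm\e^2}n-L(\lambda)\Big|\lesssim\eta L(\lambda)+\tau\sqrt{L(\lambda)}+\tau^2 .
\]
\end{lemma}

It then remains to check that the best penalty and the selected penalty are both regular.

\subsection{Proof sketch of Theorem~\ref{thm:fixed}}
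Under \eqref{eq:R} we have $\sigma^2w/n\le R\le c\sigma^2m/(nw)$, and $m\le n/w$. Therefore
\begin{equation}\label{eq:sizes}
R\le c\sigma^2/w^2,\qquad w^3\le cn,\qquad w^2\le cm,\qquad s\le cm/w .
\end{equation}
After decreasing $m$ by a constant factor and adjusting $c$, we may assume that $(m+1)w\le c_0n$. Then every vector in a space $V_S$ with $|S|\le m$ is thin. A standard argument, as in \cite{BRT09,BLT18}, shows that the grid contains a good penalty.

\begin{lemma}\label{lem:good}
Under the assumptions of Theorem~\ref{thm:fixed} and \eqref{eq:R}, there is $\lambda\in\Lambda$ with $L^F(\lambda)\lesssim R$ for every fold $F$.
\end{lemma}

By \eqref{eq:holdout}, the fits on the folds at $\hl$ are then also good. Lemma~\ref{lem:refit} carries this over to the refitted estimator at the cost of a constant factor. This is the step at which we avoid the extra logarithm.

\section{Proofs}\label{sec:proofs}
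We use three elementary facts about the problem of minimizing $\frac12\nm{y-Zb}^2+\mu\nm b_1$. Write $u=Zb$ for the fit and $r=y-u$ for the residual. The optimality condition is $Z^Tr=\mu z$ with $z\in\partial\nm b_1$. For two such problems with the same $Z$ we have $\ip{z-z',b-b'}\ge0$, that is,
\begin{equation}\label{eq:mono}
\ip{r/\mu-r'/\mu',\,u-u'}\ge0 .
\end{equation}
\begin{enumerate}
\item[(P1)] If $\mu=\mu'$, then $\ip{r-r',u-u'}\ge0$. Since $y-y'=(r-r')+(u-u')$, the fit and the residual are unique, and both are monotone and $1$-Lipschitz functions of $y$.
\item[(P2)] If $y=y'$ and $\mu\le\mu'$, then $u-u'=r'-r$, and \eqref{eq:mono} gives $\nm{r-r'}\le(1-\mu/\mu')\nm{r'}$. In the notation of \eqref{eq:shift}, this reads
\[
\nm{f(0)-Xh}\le\frac{|B|}n\nm{Y-X\hb}\le\frac{|B|}n(\nm\e+\nm{Xh}).
\]
\item[(P3)] Let $d^B=X_B\hb^B-Y_B=X_Bh^B-\e_B$. Then $\hb^B$ solves \eqref{eq:shift} for $d=d^B$, because it minimizes the terms outside $B$ together with the penalty, and it makes the terms in $B$ vanish. So $f(d^B)=Xh^B$, and the corresponding residual is zero on $B$.
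\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:main}}
We work on the event of Lemma~\ref{lem:event}. The last assertion of the theorem follows from Lemma~\ref{lem:small}, since the stated condition implies $L(\lambda)\le c_3\sigma^2/w^2$.

Suppose that $L_*\le c_*\sigma^2/w^2$, and let $\lambda_*\in\hat\Lambda$ attain it. By Lemma~\ref{lem:small} and \eqref{eq:thin}, $\nm{Xh(\lambda_*)}^2\le2nL_*\le M^2$. So $\lambda_*$ is regular. Put $\zeta=c_*+1/C_*$, which we may take as small as we wish. Since $\tau^2\le\sigma^2/(C_*w^2)$, Lemma~\ref{lem:score} gives
\begin{equation}\label{eq:cvsmall}
\CV(\hl)-\frac{\nm\e^2}n\le\CV(\lambda_*)-\frac{\nm\e^2}n\le C(L_*+\tau^2)\le\frac{C\zeta\sigma^2}{w^2}.
\end{equation}
We now show that $\hl$ is regular. In the two cases below, all fits are taken at $\hl$.

\noindent{\bf Case (a).}
Here $Kw/n\le1/(C_*w^2)$. By \eqref{eq:holdout} and \eqref{eq:cvsmall}, some fold $F$ has $L^F\lesssim\zeta\sigma^2/w^2$. By Lemma~\ref{lem:small} and \eqref{eq:thin}, $\nm{Xh^F}^2\lesssim\zeta\sigma^2n/w^2$. Apply (P1)--(P3) with $B=F$:
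\[
\nm{Xh}\le\nm{f(d^F)}+\nm{d^F}+\frac{\nm\e+\nm{Xh}}K\le2\nm{Xh^F}+\nm{\e_F}+\frac{\nm\e+\nm{Xh}}K .
\]
By (E2), both $\nm{\e_F}^2$ and $\nm\e^2/K^2$ are $\lesssim\sigma^2(n/K+w)\lesssim\zeta\sigma^2n/w^2$. Hence $\nm{Xh}^2\lesssim\zeta\sigma^2n/w^2$, and $\nm{Xh}\le M$ for small $\zeta$.

\noindent{\bf Case (b).}
Let $r=Y-X\hb$. Let $r^\circ$ be the residual of \eqref{eq:shift} with $d=0$ and $B$ a fold. It is the same for all folds, since they have equal size. By (P1) and (P3), $\nm{r^\circ_F}\le\nm{d^F}$ for each $F$. Summing over the folds and using (P2),
\[
n\,\CV(\hl)=\sum_F\nm{d^F}^2\ge\nm{r^\circ}^2\ge(1-1/K)^2\nm r^2 .
\]
Together with \eqref{eq:cvsmall} and $\nm\e^2\lesssim\sigma^2n$, this gives $\nm r^2\le\nm\e^2+C\zeta\sigma^2n/w^2$. On the other hand $k(h)\le q+1$, so (E2) gives
\[
\nm r^2=\nm\e^2+\nm{Xh}^2-2\ip{\e,Xh}\ge\nm\e^2+\tfrac12\nm{Xh}^2-C\sigma^2(q+1)w .
\]
Since $(q+1)w\le\zeta n/w^2$, we again get $\nm{Xh}^2\lesssim\zeta\sigma^2n/w^2$. So $\hl$ is regular.

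Now apply Lemma~\ref{lem:score} at $\hl$ and at $\lambda_*$. With $\hat L=L(\hl)$, the inequality $\CV(\hl)\le\CV(\lambda_*)$ gives
\[
\hat L-L_*\lesssim\eta(\hat L+L_*)+\tau\big(\hat L^{1/2}+L_*^{1/2}\big)+\tau^2 .
\]
If $\hat L\le\tau^2$, then \eqref{eq:main} holds. Otherwise, divide by $\hat L^{1/2}+L_*^{1/2}$ to obtain
\[
\hat L^{1/2}-L_*^{1/2}\lesssim\eta\big(\hat L^{1/2}+L_*^{1/2}\big)+\tau .
\]
As $\eta$ is small for large $C_*$, this gives \eqref{eq:main}. \qed

\subsection{Proof of Theorem~\ref{thm:fixed}}
We work on the event of Lemma~\ref{lem:event}, which does not depend on $s$ or $b_*$. By \eqref{eq:sizes}, the bounds \eqref{eq:holdout} apply. Since $\sigma^2w/n\le R$, they give, together with Lemma~\ref{lem:good},
\begin{equation}\label{eq:foldsgood}
\Big|\CV(\hl)-\frac{\nm\e^2}n\Big|\lesssim R,\qquad L^F(\hl)\lesssim R\quad\text{for every fold }F .
\end{equation}
From now on, all fits are taken at $\hl$. Lemma~\ref{lem:small} gives $k^F\lesssim wnR/\sigma^2$. By \eqref{eq:R} and \eqref{eq:sizes}, both $k^F$ and $s$ are at most $m/2$ if $c$ is small. So $\hb^F-b_*$ is $m$-sparse, and \eqref{eq:sparse-eig} gives
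\[
\nm{\hb^F-b_*}^2\le\gamma\ns{\hb^F-b_*}^2\lesssim R .
\]

Let $\bar b$ be as in Lemma~\ref{lem:refit}. Then $\bar b-b_*$ is $m$-sparse, and $\nm{\bar b-b_*}^2\lesssim R$ by \eqref{eq:refit2}. Hence $\ns{\bar b-\beta}^2\lesssim R$ and $\ns{\hb^F-\bar b}^2\lesssim R$. These vectors are thin, so \eqref{eq:refit1} and \eqref{eq:thin} give
\[
\nm{Xh}\le\nm{X(\hb-\bar b)}+\nm{X(\bar b-\beta)}\lesssim\sqrt{nR}.
\]
By (E4), $1+|\supp\hb|\lesssim wnR/\sigma^2$. This is the third claim, and it shows that $|\supp\hb|\le m/2$ for small $c$. So $h$ is thin, and \eqref{eq:thin} gives $L(\hl)\lesssim R$. Finally, $\hb-b_*$ is $m$-sparse, and \eqref{eq:sparse-eig} gives $\nm{\hb-b_*}^2\lesssim R$. \qed

\subsection{Proof of Theorem~\ref{thm:thresh}}
Since $\beta$ is $m$-sparse, $\ns{\beta_J}^2\le\gamma\nm{\beta_J}^2$ for every $J\subseteq[p]$. Take $b_*=\beta_{T_0}$ and $s=s_0$ in Theorem~\ref{thm:fixed}. By \eqref{eq:tail}, $R\lesssim s_0\lambda_0^2\sigma^2$, so \eqref{eq:R} holds. Writing $\hb=\hb(\hl)$, we get
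\[
\nm{\hb-\beta_{T_0}}^2\lesssim s_0\lambda_0^2\sigma^2 .
\]
By \eqref{eq:foldsgood}, \eqref{eq:sizes} and (E2), we have $\sigma^2/2\le\hat\sigma^2\le2\sigma^2$. Therefore
\begin{align*}
|I\setminus T_0|&\le\nm{\hb-\beta_{T_0}}^2/t_0^2\lesssim s_0/\theta^2,\\
\nm{\beta_{I^c}}&\le\nm{\beta_{T_0^c}}+t_0\sqrt{s_0}+\nm{\hb-\beta_{T_0}}\lesssim\theta\sqrt{s_0}\,\lambda_0\sigma .
\end{align*}
In particular $|I|\lesssim s_0$, so $|I|\le m$ and all vectors of $V_I$ are thin. This space contains $\beta_{I^c}$ and $\tilde\beta-\beta$. Let $P$ be the projection onto the span of the columns in $I$. By (E2) and \eqref{eq:thin},
\[
\nm{X(\tilde\beta-\beta)}^2\le\nm{X\beta_{I^c}}^2+\nm{P\e}^2\lesssim n\ns{\beta_{I^c}}^2+\sigma^2(|I|+1)w\lesssim n\theta^2s_0\lambda_0^2\sigma^2 .
\]
So $\ns{\tilde\beta-\beta}^2\lesssim\theta^2s_0\lambda_0^2\sigma^2$. Since $\tilde\beta-\beta_I$ is $m$-sparse,
\[
\nm{\tilde\beta-\beta}\le\sqrt\gamma\big(\ns{\tilde\beta-\beta}+\ns{\beta_{I^c}}\big)+\nm{\beta_{I^c}}\lesssim\theta\sqrt{s_0}\,\lambda_0\sigma . \tag*{\qed}
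\]

\subsection{Proof of Lemma~\ref{lem:refit}}
The number $\bar b_j$ lies between the smallest and the largest of the $\hb^F_j$. So $|\bar b_j-b_j|\le\max_F|\hb^F_j-b_j|$, which gives \eqref{eq:refit2}. If $\bar b_j\ne0$, then every $\hb^F_j$ is nonzero and has the sign of $\bar b_j$. This gives the claim on supports.

Let $Q^B(b)=\nm{Y_{B^c}-X_{B^c}b}^2/(2|B^c|)+\lambda\nm b_1$, and let $z^B$ be the subgradient in the optimality condition for $\hb^B$. Expanding the square and using $\ip{z^B,\hb^B}=\nm{\hb^B}_1$, we get
\[
Q^B(\bar b)-Q^B(\hb^B)=\frac{\nm{X_{B^c}(\bar b-\hb^B)}^2}{2|B^c|}+\lambda\big(\nm{\bar b}_1-\ip{z^B,\bar b}\big).
\]
The last term is nonnegative. It vanishes when $B$ is a fold, because the signs agree. Each observation lies outside exactly $K-1$ folds, so $Q^\emptyset=K^{-1}\sum_FQ^F$. Hence
\[
\frac{\nm{X(\bar b-\hb)}^2}{2n}\le Q^\emptyset(\bar b)-Q^\emptyset(\h b)\le\frac1K\sum_F\big(Q^F(\bar b)-Q^F(\hb^F)\big)=\frac1K\sum_F\frac{\nm{X_{F^c}(\bar b-\hb^F)}^2}{2|F^c|},
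\]
where the middle step uses $Q^F(\hb)\ge Q^F(\hb^F)$. \qed

\subsection{Proof of Lemma~\ref{lem:size}}
Partition $\R^a$ into the finitely many measurable sets $\Omega_{S,z}$ of values of $\xi$ for which $b$ has support $S$ and signs $z$. Let $Z^{(S)}$ consist of the columns in $S$, and let $P_S$ be the projection onto their span, which has dimension $|S|$. On $\Omega_{S,z}$, the optimality condition gives
\[
Zb=P_S(y_0+\xi)-\mu Z^{(S)}\big(Z^{(S)T}Z^{(S)}\big)^{-1}z .
\]
So $\Psi(\xi)=\xi+\phi(\xi)$ agrees on $\Omega_{S,z}$ with an affine map of determinant $\det(I+P_S)=2^{|S|}$. By (P1), $\phi$ is monotone, so $\Psi$ is injective and the sets $\Psi(\Omega_{S,z})$ are disjoint. If $\psi$ is the density of $\xi$, then
\[
\int2^{|\supp b|}\psi(\Psi(\xi))\,d\xi=\sum_{S,z}\int_{\Psi(\Omega_{S,z})}\psi\le1 .
\]
It remains to note that $\psi(\Psi(\xi))/\psi(\xi)=\exp\big(-(2\ip{\xi,\phi}+\nm\phi^2)/(2\sigma^2)\big)$. \qed

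\subsection{Proof of Lemma~\ref{lem:event}}
We use two standard bounds. Let $V$ be a fixed subspace of dimension at most $k$, and let $t\ge1$. By \eqref{eq:subg} and \cite[Theorem 4.6.1]{Ver18}, applied to $V$ modulo the kernel of $\Sigma$, with probability at least $1-2e^{-t}$,
\[
\big|\nm{X_Av}^2-|A|\ns v^2\big|\lesssim\big(\sqrt{|A|(k+t)}+k+t\big)\ns v^2\qquad\text{for all }v\in V .
\]
Given $X$, the projection of $\e_A$ onto $X_AV$ has squared norm $\lesssim\sigma^2(k+t)$ with probability at least $1-e^{-t}$.

For (E1), apply the first bound to each $V_S$ with $t=13(|S|+1)w$. For (E2), apply the second with $t=12w+\log\binom p{|S|}$, and use the usual $\chi^2$ bound for $\nm{\e_A}^2$. In (E3) the vector $v$ is independent of the observations in $B$. So we may condition on it and apply both bounds to the line that it spans, with $t=12w$.

Next, Lemma~\ref{lem:size} and Markov's inequality show that, with probability at least $1-e^{-t}$,
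\[
|\supp b|\log2\le\frac{\ip{\xi,\phi}}{\sigma^2}+\frac{\nm\phi^2}{2\sigma^2}+t .
\]
We apply this conditionally on $X$. For (E4), take $\xi=\e_{B^c}$, $\phi=X_{B^c}h^B$ and $t=10w$. For (E5), take $\xi=\e$, $\phi=f(d)$ and $t=10w+3|B|$, which pays for the union over $\cN_B$. In both cases put $k=1+|\supp b|$. By (E2),
\[
\ip{\xi,\phi}\le C\sigma\sqrt{kw}\,\nm\phi\le\tfrac12\sigma^2k\log2+C'w\nm\phi^2 .
\]
So $k\lesssim t+w\nm\phi^2/\sigma^2$, as required.

For each choice of $A$, or of $(B,B',\lambda)$, each of these statements fails with probability at most $p^{-10}$. The tree has fewer than $2n$ nodes, and $n,|\Lambda|\le p$. So there are at most $40p^3$ statements, and $40p^{-7}\le1/p$. \qed

\subsection{Proof of Lemma~\ref{lem:small}}
By (E1), $\nm{X_{B^c}h^B}^2\lesssim(n+k^Bw)L^B$. So (E4) gives
\[
k^B\le Cw(1+nL^B/\sigma^2)+Ck^Bw^2L^B/\sigma^2 .
\]
For small $c_3$ the last term is at most $k^B/2$, which proves the bound. Then $k^Bw\lesssim w^2+c_3n\le2c_3n$, so $h^B$ is thin for small $c_3$. \qed

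\subsection{Proof of Lemma~\ref{lem:delete}}
By (P2), (E2) and the choice of $c_2$ and $C_*$,
\[
\nm{f(0)}\le M+\frac{c_2}{w^2}(C\sigma\sqrt n+M)\le2M,\qquad\nm{\e_B}\le C\sigma\sqrt{n_0+w}\le M/4 .
\]
By (P1), $\nm{f(d)}\le3M$ whenever $\nm d\le M$. By (P3), it is therefore enough to show that $\nm{d^B}\le M$.

First let $d'\in\cN_B$ and $v=b(d')-\beta$. By (E5),
\[
k(v)w\lesssim n_0w+w^2+c_1n\lesssim c_1n .
\]
So $v$ is thin if $c_1$ is small. By (E1) on $B$ and by \eqref{eq:thin},
\[
\nm{f(d')_B}^2\lesssim(|B|+k(v)w)\ns v^2\lesssim c_1\nm{f(d')}^2\le9c_1M^2 .
\]
For small $c_1$ this gives $\nm{f(d')_B}\le M/5$. Since $f$ is $1$-Lipschitz, $\nm{f(d)_B}\le M/5+M/4$ on the whole sphere $\nm d=M$.

Now suppose that $\nm{d^B}>M$, and put $d=Md^B/\nm{d^B}$. The residual of \eqref{eq:shift} on $B$ is $\e_B+d-f(d)_B$. By (P1) it is a monotone function of $d$, and by (P3) it vanishes at $d^B$. Since $d-d^B$ is a negative multiple of $d$, we obtain $\ip{\e_B+d-f(d)_B,\,d}\le0$. Hence
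\[
M\le\nm{f(d)_B}+\nm{\e_B}\le M/5+M/4+M/4,
\]
which is false. So $\nm{d^B}\le M$, and $\nm{Xh^B}\le3M$.

Finally, (E4) gives $(k^\emptyset+k^B)w\lesssim w^2+c_1n\lesssim c_1n$. Since $k(h-h^B)\le k^\emptyset+k^B$, all three vectors are thin. \qed

\subsection{Proof of Lemma~\ref{lem:stable}}
Put $\Delta=h-h^B$ and $r'=\e-Xh^B$. The residual of the full fit is $r'-X\Delta$. The two optimality conditions are
\[
X^T(r'-X\Delta)=n\lambda z,\qquad X_{B^c}^Tr'_{B^c}=|B^c|\lambda z',
\]
and $\ip{z-z',\Delta}\ge0$. Therefore
\begin{equation}\label{eq:stab}
\nm{X\Delta}^2\le\ip{r'_B,X_B\Delta}-\frac{|B|}{|B^c|}\ip{r'_{B^c},X_{B^c}\Delta}.
\end{equation}
Let $\bar\rho^2=\rho^2+L^B$. By Lemma~\ref{lem:delete}, the bounds \eqref{eq:thin} apply to $h$, $h^B$ and $\Delta$. So (E4) gives $k(\Delta)\lesssim wn\bar\rho^2/\sigma^2$, that is,
\[
\sigma\sqrt{k(\Delta)w}\lesssim w\sqrt n\,\bar\rho .
\]
Using \eqref{eq:mult} for the noise, (E3) for $X_Bh^B$, and \eqref{eq:thin} for the other factors, we get
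\begin{align*}
|\ip{\e_B,X_B\Delta}|&\lesssim w\sqrt{(|B|+w)n}\ \bar\rho\,\ns\Delta,\\
|\ip{X_Bh^B,X_B\Delta}|&\le\nm{X_Bh^B}\,\nm{X\Delta}\lesssim\sqrt{(|B|+w)n}\ \bar\rho\,\ns\Delta,\\
\frac{|B|}{|B^c|}\,|\ip{r'_{B^c},X_{B^c}\Delta}|&\lesssim\frac{|B|}n(wn+n)\,\bar\rho\,\ns\Delta\lesssim w\sqrt{|B|n}\ \bar\rho\,\ns\Delta .
\end{align*}
The left side of \eqref{eq:stab} is at least $n\ns\Delta^2/4$. Hence
\[
\ns\Delta\le Cw\sqrt{(|B|+w)/n}\ \bar\rho .
\]
For small $c_2$ and large $C_*$, the factor in front of $\bar\rho$ is at most $1/2$. Since $\bar\rho\le2\rho+\ns\Delta$, we get $\bar\rho\le4\rho$. Both claims follow. \qed

\subsection{Proof of Lemma~\ref{lem:score}}
We treat the two sums in \eqref{eq:expand} separately. By Lemma~\ref{lem:stable} and the triangle inequality, small nodes $B\subset B'$ satisfy
\begin{equation}\label{eq:nested}
\ns{h^B-h^{B'}}\lesssim w\sqrt{(|B'|+w)/n}\ \rho .
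\end{equation}

\noindent{\bf The cross term.}
Call a small node \emph{top} if its parent is not small. The top nodes partition $[n]$, and each has size between $n_0/3$ and $n_0$. So there are $O(w^2)$ of them. Write $B^+$ for the parent of $B$. Telescoping along the path from each fold to its top node,
\[
\sum_F\ip{\e_F,X_Fh^F}=\sum_{B\text{ top}}\ip{\e_B,X_Bh^B}+\sum_{B\text{ small, not top}}\ip{\e_B,X_B(h^B-h^{B^+})}.
\]
By (E3), each term in the first sum is $O(\sigma\sqrt{wn_0}\,\rho)$ in absolute value. That sum is therefore $O(\sigma w^{3/2}\sqrt n\,\rho)$. By (E3), \eqref{eq:nested} and $|B^+|\le3|B|$, each term in the second sum is at most
\[
C\sigma w^{3/2}(|B|+w)\,\rho/\sqrt n
\]
in absolute value. The tree has depth $O(w)$ and fewer than $2n$ nodes, so $\sum_B(|B|+w)\lesssim nw$. Hence
\begin{equation}\label{eq:cross}
\frac1n\Big|\sum_F\ip{\e_F,X_Fh^F}\Big|\lesssim\tau\rho .
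\end{equation}

\noindent{\bf The quadratic term.}
Let $g=\max(n/K,\sqrt n/w)$, so that $w\le g\le n_0$. The maximal nodes $G$ of size at most $g$ partition $[n]$, and each has size at least $g/3$. For an observation $i$ in the fold $F\subseteq G$, put $U_i=\ip{x_i,h^F}$ and $U_i'=\ip{x_i,h^G}$.

By (E3) and Lemma~\ref{lem:stable},
\[
\big|\nm{X_Gh^G}^2-|G|L\big|\lesssim|G|\big(\sqrt{w/g}+w\sqrt{g/n}\big)\rho^2\lesssim|G|\,\eta\rho^2 .
\]
Summing over $G$ gives $\big|\nm{U'}^2/n-L\big|\lesssim\eta\rho^2$.

If $g=n/K$, then $U=U'$. Otherwise $g=\sqrt n/w$, and (E3) and \eqref{eq:nested} give
\[
\nm{U-U'}^2\lesssim K\Big(\frac nK+w\Big)\frac{w^2g}n\,\rho^2\lesssim w^3g\rho^2\le n\eta^2\rho^2 .
\]
In either case,
\begin{equation}\label{eq:quad}
\Big|\frac1n\sum_F\nm{X_Fh^F}^2-L\Big|=\Big|\frac{\nm U^2}n-L\Big|\lesssim\eta\rho^2 .
\end{equation}
The lemma follows from \eqref{eq:expand}, \eqref{eq:cross}, \eqref{eq:quad} and $\rho\le\sqrt L+\tau$. \qed

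\subsection{Proof of Lemma~\ref{lem:good}}
Fix a fold $F$, and put $A=F^c$ and $\xi=X_A^T\e_A/|A|$. Let $S$ hold the $s$ largest $|\xi_j|$. By (E2), \eqref{eq:thin} and \eqref{eq:sparse-eig},
\[
\nm{\xi_S}\le t\sqrt s/2,\qquad\text{where }t=C_0\sigma\sqrt{\log(ep/s)/n},
\]
for a constant $C_0\ge1$ that does not depend on $F$. By \eqref{eq:sizes} we have $t\le\sigma$, so there is $\lambda\in\Lambda\cap[t,2t]$. For this penalty,
\[
\lambda^2s\lesssim R\le\lambda^2m .
\]
Outside $S$ we have $|\xi_j|\le\lambda/2$. So $\ip{\xi,v}\le\frac\lambda2(\sqrt s\nm v+\nm v_1)$ for every $v$.

Put $v=\hb^F-b_*$ and $e=\beta-b_*$. The vector $e$ is thin, so $\nm{X_Ae}^2\lesssim nR$. Comparing the objective at $\hb^F$ and at $b_*$ gives
\[
\frac{\nm{X_Av}^2}{2|A|}\le\ip{\xi,v}+\frac{\ip{X_Ae,X_Av}}{|A|}+\lambda\big(2\sqrt s\nm v-\nm v_1\big).
\]
Therefore
\begin{equation}\label{eq:basic}
\frac{\nm{X_Av}^2}{4|A|}+\frac\lambda2\nm v_1\le\frac52\lambda\sqrt s\,\nm v+CR .
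\end{equation}
In particular, $\nm v_1/\sqrt m\le5\sqrt{s/m}\,\nm v+C\sqrt R$.

Split $v$ into blocks $v_0,v_1,\dots$ of $m$ entries each, in decreasing order of magnitude. Then $\sum_{j\ge1}\nm{v_j}\le\nm v_1/\sqrt m$. Applying \eqref{eq:thin} and \eqref{eq:sparse-eig} to each block gives
\[
\nm v\lesssim\frac{\nm{X_Av}}{\sqrt n}+\frac{\nm v_1}{\sqrt m},\qquad\ns v\lesssim\nm v+\frac{\nm v_1}{\sqrt m}.
\]
Since $s/m\le c$, the first bound becomes $\nm v\lesssim\nm{X_Av}/\sqrt n+\sqrt R$. By \eqref{eq:basic}, $\nm{X_Av}^2/n\lesssim\sqrt R\,\nm v+R$. Hence $\nm v\lesssim\sqrt R$, and then $\ns v\lesssim\sqrt R$. So $L^F\le2\ns v^2+2\ns e^2\lesssim R$. \qed

\section{Conclusion}\label{sec:conclusion}
With enough folds, cross-validation tunes the Lasso as well as an oracle does, throughout a wide range of losses and for every covariance and coefficient vector. With a fixed number of folds it attains the minimax rate under sparse eigenvalue conditions. Thresholding then gives sparse oracle inequalities with no unknown tuning constant.

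We leave three questions open. The first is the smallest number of folds for which asymptotic optimality holds with no condition on $\Sigma$. The second is whether leave-one-out needs the cap on the model size. The third is whether the results extend to other losses, such as the logistic loss, and to other noise distributions.

\end{document}
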